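# A Modal Characterization Theorem with Tight Size Bounds for a Probabilistic Fuzzy Description Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wild, Schröder, Pattinson and König have shown that the behaviourally non-expansive formulae of probabilistic fuzzy first-order logic can be approximated by concepts of bounded rank in the description logic of the modality *probably*. We determine how large these concepts have to be. A non-expansive formula of size $\ell$ and rank $n$ is approximated within $\epsilon$ by a concept of rank $n$ and size $2^{(\ell/\epsilon)^{O(n)}}$. Conversely, size $2^{\ell^{\Omega(n)}}$ can be necessary at error $1/64$, and one fixed formula requires size $2^{\Omega(\epsilon^{-1/4})}$. At a fixed small error, the cost of the characterization is thus doubly exponential, whereas in the classical van Benthem theorem it is non-elementary.

## 1 Introduction

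The fuzzy modality *probably*, which goes back to Zadeh [1968], assigns to a vague statement its expected truth value. It yields a description logic $\mathcal{ALC}(\mathsf P)$ for knowledge that is both vague and uncertain. Wild et al. [2019] locate this logic inside a first-order logic $\mathsf{FO}(\mathsf P)$ by an analogue of van Benthem's theorem [1976]. Call a formula *bisimulation-invariant* if it is non-expansive with respect to behavioural distance. Their theorem says that such a formula, if of quantifier rank $q$, is a uniform limit of concepts of rank at most $3^q$.

To use concepts in place of formulae, one needs to know their size. The theorem gives no such bound, and its proof runs through $\epsilon$-covers whose cardinality is exponentiated at every level. The classical case suggests that this is unavoidable, since there the translation into modal logic has non-elementary cost [Hella and Vilander, 2016].

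We show that the probabilistic case behaves differently: *every bisimulation-invariant formula of size $\ell$ and rank $n$ is approximated within $\epsilon$ by a concept of rank $n$ and size $2^{(\ell/\epsilon)^{O(n)}}$.* Here, the rank does not count existential quantifiers, so it is at most the quantifier rank. The result holds over all models and over finite models. The reason for the elementary bound is that an invariant formula can be evaluated on a random sample of the model with polynomial branching, regardless of how its quantifiers alternate.

We then prove that *size $2^{\ell^{\Omega(n)}}$ is necessary already at constant error*, even if concepts may have any rank, share subconcepts, and use arbitrary propositional connectives. A second lower bound shows that exponential dependence on a power of $1/\epsilon$ is necessary for a single formula. Up to the constants in the exponents, the upper bound is therefore tight for polynomially small error, and also for every fixed rank $n\ge 7$. We do not know whether the exponent of $1/\epsilon$ has to grow with $n$.

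Three of the more routine proofs are deferred to the appendix.

**Related Work.** The closest results are the theorem of Wild et al. [2019], its relational predecessor [Wild et al., 2018], and their coalgebraic generalization [Wild and Schröder, 2021]. All three bound the rank of approximants; we are not aware of earlier bounds on their size. Classically, the finite-model version is due to Rosen [1997], and the optimal rank is exponential [Otto, 2004].

Our proofs borrow several ideas. The duplication of states in Lemma 5.1 is used by Schönherr and Lutz [2025] for graph neural networks with mean aggregation. Sample trees appear in planning [Kearns et al., 2002], and repeated halving is a standard way to construct $\epsilon$-approximations [Matoušek, 1999]. Lemma 4.3 combines Maurey's sampling argument, the minimax proof of the dense model theorem [Reingold et al., 2008; Gowers, 2010], and McShane's extension formula [1934]. The lower bounds rest on the large approximate rank of Hadamard matrices (see [Klivans and Sherstov, 2010]) and on the sum-check protocol [Lund et al., 1992], applied to inner products of low-degree extensions in the spirit of Aaronson and Wigderson [2009].

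## 2 Fuzzy Probabilistic Logics

We adopt the setting of Wild et al. [2019], with a finite non-empty set $\mathsf{N_C}$ of atomic concepts and, as in their technical development, a single role.

A *model* consists of a set $\Delta$ of states, a map $A\colon\Delta\to[0,1]$ for each $A\in\mathsf{N_C}$, and for each state $a$ a map $r_a\colon\Delta\to[0,1]$ whose values sum to $1$ or to $0$. In the latter case, $a$ is *blocking*. The *valuation* of $a$ is $\alpha_a=(A(a))_{A\in\mathsf{N_C}}$. We write $\|\cdot\|$ for the maximum norm and $\mathrm E_\mu f=\sum_b\mu(b)f(b)$.

Concepts of $\mathcal{ALC}(\mathsf P)$ and formulae of $\mathsf{FO}(\mathsf P)$ are given by

$$
\begin{aligned}
C,D&::=q\mid A\mid C\ominus q\mid\neg C\mid C\sqcap D\mid\mathsf PC,\\
\phi,\psi&::=q\mid A(x)\mid x=y\mid\phi\ominus q\mid\neg\phi\mid\phi\sqcap\psi\mid\exists x.\,\phi\mid x\mathsf P\lceil y:\phi\rceil,
\end{aligned}
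$$

where $q\in\mathbb Q\cap[0,1]$. The connectives denote $\max(s-q,0)$, $1-s$ and $\min(s,t)$, and the dual $\sqcup$ of $\sqcap$ denotes the maximum. Equality is two-valued, and $\exists$ takes suprema over $\Delta$. We have $(\mathsf PC)(a)=\mathrm E_{r_a}C$. Likewise, $x\mathsf P\lceil y:\phi\rceil$ binds $y$ and averages $\phi$ over $y$ according to $r_x$.

Our upper bound applies to a larger logic $\mathsf{FO}^+(\mathsf P)$. It admits every unary or binary connective on $[0,1]$ that is non-expansive in each argument separately, such as the product or the Łukasiewicz sum $s\oplus t=\min(1,s+t)$.

The *size* $|\phi|$ of a formula or concept is the number of nodes in its syntax tree. Its *rank* is the nesting depth of $\mathsf P$ and atomic concepts. For example, $\exists x.\,x\mathsf P\lceil y:A(y)\rceil$ has rank $2$. For concepts this is the rank used by Wild et al.; their quantifier rank of formulae additionally counts $\exists$. We assume that all bound variables of a formula are distinct from each other and from its free variables.

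Throughout, $\mathcal K$ is either the class of all models or the class of finite models. A concept $C$ *$\epsilon$-approximates* $\phi(x)$ over $\mathcal K$ if $|C(a)-\phi(a)|\le\epsilon$ for all states $a$ of all models in $\mathcal K$.

## 3 Behavioural Distances and Games

Distances between states of different models are measured in the disjoint union. A *coupling* of two distributions is a joint distribution that has them as marginals.

**Definition 3.1 (Depth-$n$ distance).** Put $d_0=0$ and

$$d_{n+1}(a,b)=\max\bigl(\|\alpha_a-\alpha_b\|,\ \inf\nolimits_\pi\mathrm E_\pi d_n\bigr),$$

where $\pi$ ranges over the couplings of $r_a$ and $r_b$. The infimum is read as $0$ if both states are blocking, and as $1$ if exactly one is.

**Definition 3.2 (Game distance).** The *bisimulation game* has configurations $(a,b,\epsilon)$. Duplicator wins at once if $\epsilon=1$. Otherwise she loses if $\|\alpha_a-\alpha_b\|>\epsilon$ or exactly one state is blocking. If she has not lost and both states are blocking, she wins. In the remaining case she chooses a coupling $\pi$ of $r_a,r_b$ and a $[0,1]$-valued function $\epsilon'$ with $\mathrm E_\pi\epsilon'\le\epsilon$. Spoiler picks $(a',b')$ in the support of $\pi$, and play continues from $(a',b',\epsilon'(a',b'))$.

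Duplicator wins infinite plays, and in the *$n$-round game* she wins as soon as $n$ rounds are completed. The *game distance* $d^G(a,b)$ is the infimum of all $\epsilon$ for which she wins the unbounded game from $(a,b,\epsilon)$.

A *bounded morphism* is a map $f$ between models that preserves valuations and satisfies $r_{f(a)}(X)=r_a(f^{-1}[X])$ for all states $a$ and sets $X$. We use the following known facts.

**Lemma 3.3** [Wild et al., 2019, Theorem 4.3 and Lemma 4.5].

1. The distance $d_n(a,b)$ is the infimum of all $\epsilon$ for which Duplicator wins the $n$-round game from $(a,b,\epsilon)$. It is also the supremum of $|C(a)-C(b)|$ over all concepts $C$ of rank at most $n$. In particular, $d_n$ is a pseudometric and $d_n\le d_{n+1}\le d^G$.
2. If $f$ is a bounded morphism, then $d^G(a,f(a))=0$.

**Definition 3.4.** A formula $\phi(x)$ is *bisimulation-invariant* over $\mathcal K$ if $|\phi(a)-\phi(b)|\le d^G(a,b)$ for all states $a,b$ of models in $\mathcal K$. It is *morphism-invariant* over $\mathcal K$ if $\phi(a)=\phi(f(a))$ for all bounded morphisms $f$ between models in $\mathcal K$.

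By Lemma 3.3, the first property implies the second. We can now state our results, which are proved in Sections 6 and 7. All constants, including those hidden in asymptotic notation, are absolute; in particular they do not depend on $\mathsf{N_C}$.

**Theorem 3.5 (Modal characterization with size bound).** *Let $\phi(x)$ be an $\mathsf{FO}^+(\mathsf P)$-formula of size at most $\ell$ and rank at most $n$, where $n\ge1$, that is bisimulation-invariant over $\mathcal K$. For every $0<\epsilon\le1/2$, there is an $\mathcal{ALC}(\mathsf P)$-concept of rank at most $n$ and size at most*

$$2^{(\ell/\epsilon)^{O(n)}}$$

*that $\epsilon$-approximates $\phi$ over $\mathcal K$.*

**Theorem 3.6 (Lower bounds).** *There is a constant $c$ such that the following hold, even for concepts that use arbitrary functions $[0,1]^k\to[0,1]$ as connectives.*

1. *For all $n\ge7$ and $\ell\ge n^c$, there is an $\mathsf{FO}(\mathsf P)$-formula of size at most $\ell$ and rank at most $n$, with $O(\log\ell)$ atomic concepts, such that every concept that $\frac1{64}$-approximates it over finite models has $2^{\ell^{\Omega(n)}}$ distinct subconcepts.*
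2. *There is an $\mathsf{FO}(\mathsf P)$-formula of rank $5$, with one atomic concept, such that for all sufficiently small $\epsilon$, every concept that $\epsilon$-approximates it over finite models has $2^{\Omega(\epsilon^{-1/4})}$ distinct subconcepts.*

*All these formulae are bisimulation-invariant over all models.*

For $n\ge7$, $\ell\ge n^c$ and $1/\ell\le\epsilon\le1/64$, the worst-case size is thus $2^{\ell^{\Theta(n)}}$. In terms of $\ell$ alone it is $2^{2^{\ell^{\Theta(1)}}}$. For fixed $n\ge7$, large $\ell$ and small $\epsilon$, it is $2^{(\ell/\epsilon)^{\Theta(1)}}$.

The rank in Theorem 3.5 cannot be lowered either. The concept $\mathsf P^n1$ takes the values $1$ and $0$ at the initial states of paths with $n$ and $n-1$ edges, respectively, and these states have $d_{n-1}$-distance $0$.

## 4 Modal Approximation of Sampled Properties

We first show that a property has small approximants if it is the expected value of a non-expansive function of a random sample. This section does not involve first-order logic.

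**Definition 4.1 (Sample trees).** The only *$N$-tree of height $0$* is a blocking state with valuation $0$. An *$N$-tree of height $j+1$* consists of a root with some valuation that is either blocking or has an $N$-tuple of $N$-trees of height $j$ as its children, each with probability $1/N$. We identify trees with their roots.

The *sample* $X^N_j(a)$ of a state $a$ is a random $N$-tree of height $j$. For $j>0$, its root has valuation $\alpha_a$ and is blocking if $a$ is. Otherwise its children are independent samples $X^N_{j-1}(b_1),\dots,X^N_{j-1}(b_N)$, where the $b_i$ are drawn independently from $r_a$.

For the rest of the section, fix $N\ge\max(2,|\mathsf{N_C}|)$ and put $\delta=N^{-1/2}$. Let $\mathrm{Val}$ be the set of valuations whose entries are multiples of $1/N$. Let $Y_j$ be the set of $N$-trees of height $j$ with valuations in $\mathrm{Val}$. Since $|Y_{j+1}|=|\mathrm{Val}|\,(1+|Y_j|^N)$, we have $\log|Y_j|\le N^{O(j)}$.

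**Lemma 4.2.** *Let $\eta>0$ and $k\ge\eta^{-2}\ln(2K)$. Every convex combination of vectors in $[0,1]^K$ is within $\eta$, in the maximum norm, of an average of $k$ of these vectors (with repetitions).*

*Proof.* Draw $k$ vectors independently according to the coefficients. By Hoeffding's inequality, the probability that their average is off by more than $\eta$ in some coordinate is at most $2Ke^{-2k\eta^2}<1$. ∎

The next lemma handles one level of a tree. It replaces the set of all non-expansive test functions on $Y$, which is exponential in $|Y|$, by a set that is only quasi-polynomial in $|Y|$.

**Lemma 4.3.** *Let $(Y,e)$ be a finite pseudometric space with $e\le1$, and let $f\colon\mathrm{Val}\times Y^N\to[0,1]$ satisfy*

$$|f(\alpha,\bar t)-f(\beta,\bar t')|\le\max\Bigl(\|\alpha-\beta\|,\ \tfrac1N\textstyle\sum_ie(t_i,t'_i)\Bigr).$$

*For a distribution $\mu$ on $Y$, let $F(\alpha,\mu)$ be the expected value of $f(\alpha,\bar t)$ when the $t_i$ are drawn independently from $\mu$. Then there are a set $G$ of non-expansive maps $Y\to[0,1]$ and a set $Z$ of pairs $(\beta,\nu)$, both of cardinality at most $2^{(N\log(2|Y|))^{O(1)}}$, such that for all $p=(\alpha,\mu)$,*

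$$\Bigl|F(p)-\min_{z\in Z}\bigl(F(z)+\rho(p,z)\bigr)\Bigr|\le8\delta,$$

*where $\rho((\alpha,\mu),(\beta,\nu))=\max\bigl(\|\alpha-\beta\|,\ \max_{g\in G}|\mathrm E_\mu g-\mathrm E_\nu g|\bigr)$.*

*Proof.* We begin with two estimates on $F$. If $\pi$ is a coupling of $\mu$ and $\mu'$, then

$$|F(\alpha,\mu)-F(\beta,\mu')|\le\max(\|\alpha-\beta\|,\mathrm E_\pi e)+\delta.\tag{1}$$

Indeed, if we draw $N$ independent pairs from $\pi$, then the average of their distances has mean $\mathrm E_\pi e$ and standard deviation at most $\delta$.

Next, let $S$ be the set of maps $Y\to[0,1]$ obtained from $f$ or $1-f$ by fixing the valuation and all but one of the other arguments. Put $\sigma(\mu',\nu)=\max_{s\in S}(\mathrm E_{\mu'}s-\mathrm E_\nu s)\ge0$. Replacing $\mu'$ by $\nu$ in one argument at a time gives

$$|F(\beta,\mu')-F(\beta,\nu)|\le N\sigma(\mu',\nu).\tag{2}$$

*The set $G$.* Put $\Lambda=N/\delta$. For $s$ in the convex hull of $S$, define

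$$\hat s(t)=\min_{t'\in Y}\bigl(e(t,t')+\Lambda s(t')\bigr).$$

Then $\hat s$ is non-expansive and $\hat s\le\Lambda s$. Let $G$ consist of the maps $\hat s-\min\hat s$, where $s$ is an average of $k=\lceil N^4\ln(2|Y|)\rceil$ members of $S$. These maps take values in $[0,1]$ because $e\le1$. By Lemma 4.2 with $\eta=\delta/\Lambda=N^{-2}$, every $\hat s$ is within $\delta$ of a member of $G$ plus a constant.

Fix $p=(\alpha,\mu)$ and $z=(\beta,\nu)$. Let $\pi$ range over the distributions on $Y\times Y$ with first marginal $\mu$, and let $\pi_2$ denote the second marginal. The expression $\mathrm E_\pi e+\Lambda(\mathrm E_{\pi_2}s-\mathrm E_\nu s)$ is affine in $\pi$ and in $s$. The minimax theorem therefore yields

$$
\begin{aligned}
\min_\pi\bigl(\mathrm E_\pi e+\Lambda\sigma(\pi_2,\nu)\bigr)
&=\max_{s\in\operatorname{conv}S}\bigl(\mathrm E_\mu\hat s-\Lambda\mathrm E_\nu s\bigr)\\
&\le\max_{s\in\operatorname{conv}S}\bigl(\mathrm E_\mu\hat s-\mathrm E_\nu\hat s\bigr)\le\rho(p,z)+2\delta.
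\end{aligned}
$$

The right-hand side is at most $3$. So a minimizing $\pi$ satisfies both $\mathrm E_\pi e\le\rho(p,z)+2\delta$ and $N\sigma(\pi_2,\nu)\le3\delta$. By (1) and (2) with $\mu'=\pi_2$,

$$|F(p)-F(z)|\le\rho(p,z)+6\delta.\tag{3}$$

*The set $Z$.* Let $Z$ consist of all $(\beta,\nu)$ where $\beta\in\mathrm{Val}$ and $\nu$ is an average of $k'=\lceil N\ln(2|G|)\rceil$ point masses. Apply Lemma 4.2 with $\eta=\delta$ to the vectors $(g(t))_{g\in G}$ for $t\in Y$. It shows that every $p$ has some $z\in Z$ with $\rho(p,z)\le\delta$. Together with (3), this places the minimum in the statement between $F(p)-6\delta$ and $F(p)+8\delta$.

The cardinality bounds follow from $|S|\le2N|\mathrm{Val}||Y|^N$, $|G|\le|S|^k$ and $|Z|\le|\mathrm{Val}||Y|^{k'}$. ∎

**Theorem 4.4.** *Let $j\ge0$, and let $f\colon Y_j\to[0,1]$ be non-expansive with respect to $d_j$. There is a concept $C_f$ of rank at most $j$ and size at most $2^{N^{O(j)}}$ such that*

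$$\bigl|C_f(a)-\mathrm E f(X^N_j(a))\bigr|\le9(j+1)\delta$$

*for all states $a$ of all models with valuations in $\mathrm{Val}$.*

*Proof.* We use induction on $j$. For $j=0$, a truth constant suffices.

For the step, we need some notation. Given a concept $D$ and a rational $c\in[-1,1]$, the function $D+c$ clipped to $[0,1]$ is defined by $D\ominus(-c)$ if $c\le0$, and by $\neg(\neg D\ominus c)$ otherwise. For $u,v\in[0,1]$, the function $\min(1,v+|D-u|)$ is the maximum of the clipped functions $D+(v-u)$ and $\neg D+(v+u-1)$. Rounding the two shifts to multiples of $1/N$, we obtain a concept $\langle D,u,v\rangle$ of size $O(|D|)$ that defines this function up to error $1/N$.

Now let $f$ be non-expansive on $Y_{j+1}$. Its restriction to trees with non-blocking root satisfies the hypothesis of Lemma 4.3 for $(Y_j,d_j)$, as one sees by coupling the $i$-th children with each other. Take $F$, $G$ and $Z$ from that lemma and put

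$$C^+=\mathop{\sqcap}_{(\beta,\nu)\in Z}\Bigl(\bigsqcup_{A\in\mathsf{N_C}}\langle A,\beta(A),F(\beta,\nu)\rangle\ \sqcup\ \bigsqcup_{g\in G}\langle\mathsf PC_g,\mathrm E_\nu g,F(\beta,\nu)\rangle\Bigr).$$

For non-blocking $a$, let $\mu_a$ be the distribution of $X^N_j(b)$ when $b$ is drawn from $r_a$. Then

$$\mathrm E f(X^N_{j+1}(a))=F(\alpha_a,\mu_a),\qquad\mathrm E_{\mu_a}g=\sum_br_a(b)\,\mathrm E g(X^N_j(b)).$$

By induction, $(\mathsf PC_g)(a)$ is within $9(j+1)\delta$ of $\mathrm E_{\mu_a}g$. Minima and maxima do not increase errors, and neither does clipping at $1$. Hence $C^+(a)$ differs from $F(\alpha_a,\mu_a)$ by at most $8\delta+9(j+1)\delta+1/N\le9(j+2)\delta$.

For blocking states, write $f(\beta)$ for the value of $f$ at a blocking root with valuation $\beta$. Non-expansiveness gives $f(\alpha)=\min_\beta(f(\beta)+\|\alpha-\beta\|)$. So the concept

$$C^-=\mathop{\sqcap}_{\beta\in\mathrm{Val}}\ \bigsqcup_{A\in\mathsf{N_C}}\langle A,\beta(A),f(\beta)\rangle$$

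has error at most $1/N$ at blocking states. We put $C_f=(\mathsf P1\sqcap C^+)\sqcup(\neg\mathsf P1\sqcap C^-)$.

The step raises the rank by one and multiplies the size bound by $O(|Z|(|G|+N))\le2^{N^{O(j+1)}}$. The product of these factors over all levels is of the required order. ∎

## 5 Finite Depth and Sampling

We next show that Theorem 4.4 applies to invariant formulae. First, such a formula only depends on behaviour up to a depth given by its rank. The proof, in the appendix, splits every state into many copies, so that a random successor is unlikely to equal any state named before.

**Lemma 5.1.** *Let $\phi(x)$ be an $\mathsf{FO}^+(\mathsf P)$-formula of size at most $\ell$ and rank at most $n$, and let $a,b$ be states of models in $\mathcal K$.*

1. *If $\phi$ is morphism-invariant over $\mathcal K$, then $|\phi(a)-\phi(b)|\le2^n\ell\cdot d_n(a,b)$.*
2. *If $\phi$ is bisimulation-invariant over $\mathcal K$, then $|\phi(a)-\phi(b)|\le d_n(a,b)$.*

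Second, the value of the formula survives sampling. A direct concentration argument would need a union bound over all states of the model, since the quantifiers range over them. We avoid this by halving the sample repeatedly, using invariance to discard the unused states after each step.

**Lemma 5.2 (Sampling).** *Let $\phi(x)$ be an $\mathsf{FO}^+(\mathsf P)$-formula of size at most $\ell$ and rank at most $n\le\ell$ that is morphism-invariant over $\mathcal K$. For all $N\ge1$ and all states $a$ of models in $\mathcal K$,*

$$\bigl|\phi(a)-\mathrm E\,\phi(X^N_n(a))\bigr|\le7\ell^2\sqrt{\ln(3N)/N}.$$

*Proof.* Put $v_N=\mathrm E\,\phi(X^N_n(a))$. We first compare $v_{2N}$ with $v_N$.

Fix a $2N$-tree $T$ of height $n$. It has at most $(2N+1)^n\le(3N)^\ell$ nodes. At each non-blocking node, group the children into $N$ consecutive pairs, and select one child from each pair by an independent fair coin. Let $T'$ have the same nodes and valuations as $T$, but give probability $1/N$ to selected children and $0$ to the others. The nodes reachable from the root of $T'$ form an $N$-tree $T''$. Its inclusion into $T'$ is a bounded morphism, so $\phi$ has the same value at the roots of $T'$ and $T''$.

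Consider a subformula $z\mathsf P\lceil y:\chi\rceil$ of $\phi$ and an assignment of nodes to its free variables. Evaluate $\chi$ in $T$, as a function of $y$; this function does not depend on the coins. The difference between its averages over the successors of $z$ in $T'$ and in $T$ is zero or has the form

$$\frac1{2N}\sum_{i=1}^N\pm\bigl(\chi(c_{2i-1})-\chi(c_{2i})\bigr),$$

with independent uniform signs, where $c_1,\dots,c_{2N}$ are the children of $z$. It is therefore sub-Gaussian with variance parameter $1/(4N)$. There are at most $K=\ell(3N)^{\ell^2}$ such differences. Let $W$ be the largest of their absolute values. The standard maximal inequality for sub-Gaussian variables gives

$$\mathrm EW\le\sqrt{\ln(2K)/(2N)}\le\ell\sqrt{\ln(3N)/N}.$$

By induction on subformulae $\psi$, the values of $\psi$ in $T$ and $T'$ differ by at most $|\psi|\cdot W$ under every assignment. Atomic formulae do not change, and a connective at most adds the errors of its arguments. A quantifier ranges over the same set in both models and adds no error. An occurrence of $\mathsf P$ adds at most $W$.

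If $T$ is distributed as $X^{2N}_n(a)$, then $T''$ is distributed as $X^N_n(a)$. Hence

$$|v_{2N}-v_N|\le\ell^2\sqrt{\ln(3N)/N}.\tag{4}$$

Next, $\mathrm E\,d_j(a,X^N_j(a))\to0$ as $N\to\infty$, by induction on $j$. Indeed, for non-blocking $a$,

$$\mathrm E\,d_{j+1}(a,X^N_{j+1}(a))\le\tau_N+\sum_br_a(b)\,\mathrm E\,d_j(b,X^N_j(b)),$$

where $\tau_N$ is the expected total variation distance between $r_a$ and the empirical distribution of $N$ draws from it. Since $r_a$ is discrete, $\tau_N\to0$. The sum tends to $0$ by dominated convergence.

By Lemma 5.1(1), it follows that $v_N\to\phi(a)$. Summing (4) over $N,2N,4N,\dots$ proves the claim, because $\sum_{i\ge0}\sqrt{(i+1)/2^i}<7$. ∎

## 6 Proof of the Main Result

*Proof of Theorem 3.5.* We may assume $n\le\ell$. We may also assume $|\mathsf{N_C}|\le\ell$ by dropping atomic concepts that do not occur in $\phi$. This preserves invariance, since the dropped concepts can be interpreted as $0$.

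Let $N\ge\max(2,\ell)$. By Lemma 5.1(2), the restriction $f$ of $\phi$ to $Y_n$ is non-expansive with respect to $d_n$. Let $C=C_f$ be the concept from Theorem 4.4.

Given a state $a$ of a model in $\mathcal K$, round all valuations in the model to $\mathrm{Val}$, and let $a'$ be the resulting copy of $a$. Using diagonal couplings, we get $d_n(a,a')\le1/N$. Both $\phi$ and $C$ are non-expansive with respect to $d_n$. Applying Lemma 5.2 and Theorem 4.4 at $a'$, we obtain

$$|\phi(a)-C(a)|\le\frac2N+7\ell^2\sqrt{\frac{\ln(3N)}N}+\frac{9(n+1)}{\sqrt N}.$$

This is at most $\epsilon$ for $N=\lceil(c_0\ell/\epsilon)^5\rceil$, where $c_0$ is a sufficiently large constant. The concept $C$ has rank at most $n$ and size at most $2^{N^{O(n)}}=2^{(\ell/\epsilon)^{O(n)}}$. ∎

The truth constants in $C$ are multiples of $1/N$, so writing them in binary does not affect the bound. If we allow the Łukasiewicz sum in concepts, the weaker form of invariance suffices.

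**Corollary 6.1.** *If $\phi$ in Theorem 3.5 is only morphism-invariant over $\mathcal K$, then it is $\epsilon$-approximated over $\mathcal K$ by a concept with $\oplus$ of rank at most $n$ and size at most $2^{(2^n\ell/\epsilon)^{O(n)}}$.*

*Proof.* Put $L=2^n\ell$. The $\mathsf{FO}^+(\mathsf P)$-formula $\phi/L$ is bisimulation-invariant by Lemma 5.1(1). Approximate it within $\epsilon/L$ by a concept $C$, and take the $L$-fold sum $C\oplus\dots\oplus C$. ∎

## 7 Lower Bounds

Both lower bounds use properties that compare two independent successors of a state. Fix an atomic concept $B$. For a $[0,1]$-valued function $\kappa$ on pairs of states, put

$$\theta_\kappa(x)=x\mathsf P\bigl\lceil y:x\mathsf P\lceil z:(B(y)\ominus\tfrac12)\sqcap(\neg B(z)\ominus\tfrac12)\sqcap\kappa(y,z)\rceil\bigr\rceil.$$

We call the first two conjuncts the *guard*. The guard prevents a state from contributing both as $y$ and as $z$, which leads to the following lemma, proved in the appendix.

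**Lemma 7.1.** *Let $j\ge1$. If $\kappa$ is non-expansive with respect to $d_j$ in each argument separately, then $\theta_\kappa$ is non-expansive with respect to $d_{j+1}$, and hence bisimulation-invariant.*

A concept, by contrast, sees the successors of a state only through a few averages. For $u,w\in\{0,1\}^M$, put $\chi_w(u)=(-1)^{u\cdot w}$.

**Lemma 7.2.** *Let $M\ge2$. Let $y_u$ for $u\in\{0,1\}^M$ and $z_v$ for $v\in V$ be states of a finite model with $B(y_u)=1$ and $B(z_v)=0$. Put $K_v(u)=\min(\frac12,\kappa(y_u,z_v))$. Suppose that each $\chi_w$ is within $1/4$, in the maximum norm, of a function $c+\sum_vc_vK_v$ with $\sum_v|c_v|\le\Gamma$.*

*If $\epsilon\le1/(16\Gamma)$, then every concept with arbitrary connectives that $\epsilon$-approximates $\theta_\kappa$ over finite models has at least $2^{M-1}$ distinct subconcepts of the form $\mathsf PD$.*

*Proof.* Let $C$ be such a concept. Let $U\subseteq\mathbb R^{\{0,1\}^M}$ be the span of the constant function $1$ and the functions $u\mapsto D(y_u)$, for all subconcepts $\mathsf PD$ of $C$.

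For a distribution $p$ on $\{0,1\}^M$ and $v\in V$, add a state $a_{p,v}$ with valuation $0$. It moves to $z_v$ with probability $1/2$ and to $y_u$ with probability $p(u)/2$. Then

$$\theta_\kappa(a_{p,v})=\tfrac14\langle p,K_v\rangle.$$

If $p-p'$ is orthogonal to $U$, then every subconcept $\mathsf PD$ has the same value at $a_{p,v}$ and $a_{p',v}$. So does $C$, and therefore $|\langle p-p',K_v\rangle|\le8\epsilon$.

Every $\xi\perp U$ with $\|\xi\|_1=2$ is such a difference $p-p'$, because its entries sum to $0$. Thus $|\langle\xi,K_v\rangle|\le4\epsilon\|\xi\|_1$ for all $\xi\perp U$. Consequently,

$$|\langle\xi,\chi_w\rangle|\le\bigl(\tfrac14+4\epsilon\Gamma\bigr)\|\xi\|_1\le\tfrac12\,2^{M/2}\|\xi\|_2.$$

Take for $\xi$ the component of $\chi_w$ orthogonal to $U$. Then $\langle\xi,\chi_w\rangle=\|\xi\|_2^2$, so $\|\xi\|_2^2\le2^M/4$. Hence the projection of the unit vector $2^{-M/2}\chi_w$ onto $U$ has squared length at least $3/4$.

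These unit vectors form an orthonormal basis, so the squared lengths of their projections sum to $\dim U$. The number of subconcepts $\mathsf PD$ is therefore at least $\dim U-1\ge\frac34\,2^M-1\ge2^{M-1}$. ∎

It remains to compute inner products of very long vectors with a short formula. Non-expansiveness rules out reading individual entries, since these carry too little probability. We therefore store the vectors in an error-correcting code and let the formula run an interactive proof, with the transitions of the model supplying the randomness.

*Proof of Theorem 3.6(1).* Let $h\ge1$ and $m\ge2$. Let $k$ be least with $2^k\ge64hm$, and let $\mathbb F$ be the field with $2^k$ elements, represented by $k$-bit coefficient vectors. Fix $H\subseteq\mathbb F$ with $|H|=m$, and put $M=m^h$. We use atomic concepts $B,A_1,\dots,A_k$. A state has *label* $t\in\mathbb F$ if the values of $A_1,\dots,A_k$ at it are the bits of $t$.

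*The states.* View $u\in\{0,1\}^M$ as a map $H^h\to\{0,1\}\subseteq\mathbb F$. Let $\hat u$ be the polynomial over $\mathbb F$ of degree less than $m$ in each of $h$ variables that extends $u$.

Form the complete $|\mathbb F|$-ary tree of height $h$ with uniform transition probabilities, in which the node $(t_1,\dots,t_i)$ has label $t_i$. Below each node $\bar t\in\mathbb F^h$, add a single blocking successor with label $\hat u(\bar t)$. Let $y_u$ and $z_u$ be the roots of two copies of this tree, with $B(y_u)=1$ and $B(z_u)=0$.

*The protocol.* Given $y_u$ and $z_v$, a prover names univariate polynomials of degree less than $2m$ in two phases.

- In the first phase, we walk down from $z_v$. Before step $i=1,\dots,h$, the prover names $p_i$, and the step reveals a label $t_i$. A last step reveals $s=\hat v(\bar t)$.
- In the second phase, we walk down from $y_u$. Before step $i=1,\dots,h$, the prover names $p'_i$, and the step reveals a label $t'_i$. A last step reveals $s'=\hat u(\bar t')$.

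The transcript is *accepted* if the following equations hold, where $2\le i\le h$:

$$
\begin{gathered}
\sum_{e\in H}p_1(e)=1,\qquad\sum_{e\in H}p_i(e)=p_{i-1}(t_{i-1}),\qquad p_h(t_h)=s\cdot p'_1(t_1),\\
p'_i(t_i)=p'_{i-1}(t'_{i-1}),\qquad p'_h(t'_h)=s'.
\end{gathered}
$$

Define the *honest* polynomials by

$$f_i(X)=\sum_{\bar e\in H^{h-i}}(\hat u\hat v)(t_1,\dots,t_{i-1},X,\bar e),\qquad f'_i(X)=\hat u(t'_1,\dots,t'_{i-1},X,t_{i+1},\dots,t_h).$$

Each depends only on labels revealed before the corresponding move. They satisfy all the equations except possibly the first, and $\sum_{e\in H}f_1(e)=u\cdot v\bmod2$. So if $u\cdot v$ is odd, the prover can achieve acceptance with probability $1$.

Suppose that $u\cdot v$ is even. Call a move *lucky* if the polynomial named differs from the honest one but agrees with it at the label revealed next. Each of the $2h$ moves is lucky with probability at most $2m/|\mathbb F|$.

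Consider an accepted transcript without lucky moves. The first equation gives $p_1\ne f_1$, and the following ones give $p_i\ne f_i$ for all $i$. Hence $p_h(t_h)\ne f_h(t_h)=s\cdot f'_1(t_1)$, so $p'_1\ne f'_1$. In the same way, $p'_i\ne f'_i$ for all $i$. Then $p'_h(t'_h)\ne f'_h(t'_h)=s'$, a contradiction. So every prover achieves acceptance with probability at most $4hm/|\mathbb F|\le1/16$.

*The formula.* For the moment, allow existential quantifiers over bits. For a tuple $t$ of $k$ bits, put

$$\mathrm{lab}(w,t)=\mathop{\sqcap}_{j=1}^k\bigl((A_j(w)\sqcap t^{(j)})\sqcup(\neg A_j(w)\sqcap\neg t^{(j)})\bigr).$$

A step from a state variable $w$ to a new variable $w'$, followed by a continuation $\psi$, is expressed by

$$\exists p.\ w\mathsf P\lceil w':\exists t.\,(\mathrm{lab}(w',t)\sqcap\psi)\rceil.$$

Here, $p$ is a tuple of $2mk$ bits coding a polynomial; it is omitted in the last step of each phase.

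Let $\kappa(y,z)$ consist of $h+1$ nested steps starting from $z$, followed by $h+1$ nested steps starting from $y$, followed by the acceptance condition. This condition has a Boolean circuit of size $(hm)^{O(1)}$, so it is expressed by a formula of size $(hm)^{O(1)}$ with one quantified bit per gate. By construction, $\kappa(y_u,z_v)$ is the maximal probability of acceptance.

We check that $\kappa$ satisfies the hypothesis of Lemma 7.1 on arbitrary models. Expand the bit quantifiers into finite disjunctions. For each choice of the bits from the first phase, the second phase becomes a concept of rank at most $h+2$, evaluated at $y$.

- For fixed $z$, the function $\kappa(\cdot,z)$ is built from these concepts and constants by minima, maxima and averages.
- For fixed $y$, the function $\kappa(y,\cdot)$ is a concept of rank at most $h+2$ with real truth constants.

Both functions are non-expansive with respect to $d_{h+2}$. So $\theta_\kappa$ is bisimulation-invariant.

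Finally, replace each bit variable $b$ in $\theta_\kappa$ by an ordinary variable, and each use of the bit by the formula $b=y$. If $y$ and $z$ denote different states, then $b=y$ takes both truth values as $b$ varies, so the value of $\kappa$ is unchanged. If they denote the same state, the guard is $0$. Thus $\theta_\kappa$ is defined in all models by an $\mathsf{FO}(\mathsf P)$-formula of rank $2h+5$ and size at most $(hm)^{c_1}$, for a constant $c_1$.

*The bound.* We have $K_v(u)=1/2$ if $u\cdot v$ is odd, and $K_v(u)\le1/16$ otherwise. So $\chi_v$ is within $1/4$ of $1-4K_v$. By Lemma 7.2 with $\Gamma=4$, every $\frac1{64}$-approximant has at least $2^{m^h-1}$ distinct subconcepts.

Put $c=2c_1$. Given $n\ge7$ and $\ell\ge n^c$, take $h=\lfloor(n-5)/2\rfloor$ and $m=\lfloor\ell^{1/c}\rfloor$. Then the formula has rank at most $n$ and size at most $\ell$, and $m^h=\ell^{\Omega(n)}$. ∎

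Theorem 3.6(2) is proved in the appendix by the same two lemmas, with $B=A$ and

$$\kappa(y,z)=y\mathsf P\bigl\lceil y':z\mathsf P\lceil z':A(y')\sqcap A(z')\rceil\bigr\rceil\ominus\tfrac12.\tag{5}$$

In particular, for this $\kappa$ no concept is equivalent to $\theta_\kappa$, whatever connectives it uses.

## 8 Conclusions

The modal characterization of $\mathcal{ALC}(\mathsf P)$ holds with approximants of optimal rank and of size $2^{(\ell/\epsilon)^{O(n)}}$. The doubly exponential dependence on the formula is unavoidable, as is the exponential dependence on a power of $1/\epsilon$. Neither is removed by adding connectives, raising the rank, or sharing subconcepts.

One gap remains. When the rank is unbounded and $\epsilon$ is smaller than any inverse polynomial in $\ell$, we have only shown that the logarithm of the worst-case size lies between $\ell^{\Omega(n)}\epsilon^{-\Omega(1)}$ and $\ell^{O(n)}\epsilon^{-O(n)}$. It is open whether the exponent of $1/\epsilon$ can be made independent of $n$.

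## References

- S. Aaronson and A. Wigderson. Algebrization: A new barrier in complexity theory. *ACM Trans. Comput. Theory* 1(1), 2009.
- J. van Benthem. *Modal Correspondence Theory*. PhD thesis, Universiteit van Amsterdam, 1976.
- W. T. Gowers. Decompositions, approximate structure, transference, and the Hahn–Banach theorem. *Bull. London Math. Soc.* 42, 2010.
- L. Hella and M. Vilander. The succinctness of first-order logic over modal logic via a formula size game. In *Advances in Modal Logic* 11, 2016.
- M. Kearns, Y. Mansour and A. Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. *Machine Learning* 49, 2002.
- A. Klivans and A. Sherstov. Lower bounds for agnostic learning via approximate rank. *Comput. Complexity* 19, 2010.
- C. Lund, L. Fortnow, H. Karloff and N. Nisan. Algebraic methods for interactive proof systems. *J. ACM* 39, 1992.
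- J. Matoušek. *Geometric Discrepancy*. Springer, 1999.
- E. J. McShane. Extension of range of functions. *Bull. Amer. Math. Soc.* 40, 1934.
- M. Otto. Elementary proof of the van Benthem–Rosen characterisation theorem. Preprint 2342, TU Darmstadt, 2004.
- O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan. Dense subsets of pseudorandom sets. In *FOCS*, 2008.
- E. Rosen. Modal logic over finite structures. *J. Logic Lang. Inf.* 6, 1997.
- M. Schönherr and C. Lutz. Logical characterizations of GNNs with mean aggregation. arXiv:2507.18145, 2025.
- P. Wild and L. Schröder. A quantified coalgebraic van Benthem theorem. In *FoSSaCS*, pages 551–571, 2021.
- P. Wild, L. Schröder, D. Pattinson and B. König. A van Benthem theorem for fuzzy modal logic. In *LICS*, pages 909–918, 2018.
- P. Wild, L. Schröder, D. Pattinson and B. König. A modal characterization theorem for a probabilistic fuzzy description logic. In *IJCAI*, pages 1900–1906, 2019. arXiv:1906.00784.
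- L. Zadeh. Probability measures of fuzzy events. *J. Math. Anal. Appl.* 23, 1968.

## A Appendix: Omitted Proofs

### Proof of Lemma 5.1

*Item 1.* Inclusions into disjoint unions are bounded morphisms, so we may assume that $a$ and $b$ lie in the same model, with state set $\Delta$. For $m>\ell$, form a model on $\Delta\times\{1,\dots,m\}$ in which $(c,i)$ has valuation $\alpha_c$ and moves to $(c',i')$ with probability $r_c(c')/m$. This model is in $\mathcal K$. The projection to $\Delta$ is a bounded morphism, so it preserves $\phi$ and all $d_j$.

Let $\psi$ be a subformula of $\phi$ of rank at most $j$. Let $\bar u,\bar v$ be assignments in the new model to the at most $\ell$ variables in scope at $\psi$. Suppose that $u_i=u_{i'}\iff v_i=v_{i'}$ and $d_j(u_i,v_i)\le D$ for all $i,i'$. We show by induction on $\psi$ that

$$|\psi(\bar u)-\psi(\bar v)|\le2^j|\psi|\,(D+2\ell/m).$$

This is immediate for atomic formulae. For connectives, the bounds for the arguments add up.

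Let $\psi=\exists y.\,\chi$. If a value $u$ for $y$ equals some $u_i$, we match it with $v_i$. Otherwise we match it with a state that has the same projection and does not occur in $\bar v$. Such a state exists because $m>\ell$, and it has distance $0$ from $u$. The inductive hypothesis applies in both cases, and the argument is symmetric in $\bar u$ and $\bar v$.

Let $\psi=x_i\mathsf P\lceil y:\chi\rceil$, so that $j\ge1$. The claim is trivial if $D\ge1$ or if both $u_i$ and $v_i$ are blocking. Otherwise neither is blocking. Draw $(u,v)$ from a coupling $\pi$ of $r_{u_i}$ and $r_{v_i}$. All transition probabilities are at most $1/m$. So with probability at least $1-2\ell/m$, the state $u$ does not occur in $\bar u$ and $v$ does not occur in $\bar v$. In that case the inductive hypothesis applies to $\chi$, with $j-1$ and $D+d_{j-1}(u,v)$. Therefore

$$|\psi(\bar u)-\psi(\bar v)|\le2^{j-1}|\chi|\,(D+\mathrm E_\pi d_{j-1}+2\ell/m)+2\ell/m.$$

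The infimum of $\mathrm E_\pi d_{j-1}$ over all couplings is at most $D$, which gives the claim.

Now apply the claim to $\phi$ at $(a,1)$ and $(b,1)$, and let $m\to\infty$.

*Item 2.* Form a model in $\mathcal K$ on $\Delta\times\{0,\dots,n\}$. For $i<n$, the state $(c,i)$ has valuation $\alpha_c$ and moves to $(c',i+1)$ with probability $r_c(c')$. The states $(c,n)$ are blocking with valuation $0$.

Induction on $j$ gives $d_j(c,(c,n-j))=0$. By Item 1, $\phi(c)=\phi((c,0))$. Any play from $(a,0),(b,0)$ that lasts $n$ rounds reaches two blocking states with equal valuations. So winning the $n$-round game suffices to win the unbounded game. Hence

$$|\phi(a)-\phi(b)|\le d^G((a,0),(b,0))=d_n((a,0),(b,0))=d_n(a,b).\qquad∎$$

### Proof of Lemma 7.1

Let $a,b$ be states. If both are blocking, then $\theta_\kappa$ vanishes at both. If exactly one is, their distance is $1$. So assume that neither is blocking.

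Let $f(y,z)$ be the minimum of the guard and $\kappa(y,z)$, and put $\lambda=(r_a+r_b)/2$. Define $g_1(w)=\mathrm E_\lambda f(w,\cdot)$ and $g_2(w)=\mathrm E_\lambda f(\cdot,w)$. By bilinearity,

$$\theta_\kappa(a)-\theta_\kappa(b)=\mathrm E_{r_a}(g_1+g_2)-\mathrm E_{r_b}(g_1+g_2).$$

Both $g_1$ and $g_2$ are non-negative and non-expansive with respect to $d_j$. Moreover, $g_1$ vanishes where $B\le1/2$, and $g_2$ vanishes where $B\ge1/2$. So $g_1+g_2=\max(g_1,g_2)$ is non-expansive as well. It follows that $|\theta_\kappa(a)-\theta_\kappa(b)|\le\mathrm E_\pi d_j$ for every coupling $\pi$ of $r_a$ and $r_b$. ∎

### Proof of Theorem 3.6(2)

Let $\kappa$ be as in (5), with $B=A$. For fixed $z$, the inner average is a $d_1$-non-expansive function of $y'$, so $\kappa(\cdot,z)$ is non-expansive with respect to $d_2$. Since $\kappa$ is symmetric, Lemma 7.1 applies. The formula $\theta_\kappa$ has rank $5$.

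For a state $y$, let $F_y(t)$ be the probability that $A$ exceeds $t$ at a random successor of $y$. Then

$$\kappa(y,z)=\Bigl(\int_0^1F_y(t)F_z(t)\,dt-\tfrac12\Bigr)^+,$$

where $s^+=\max(s,0)$. We use these tail functions to encode vectors.

Let $M\ge2$ and $m=6M$. For $t_0\in[0,1/2]$, divide $[t_0,t_0+\frac12)$ into $m$ equal half-open cells. Let $F_0$ be $1$ before these cells, $1-i/(m+1)$ on the $i$-th cell, and $0$ after them. The cells contribute at most $1/2$ to $\int F_0^2$, so we can choose $t_0$ with $\int F_0^2=1/2$.

For $1\le i\le2M$, let $\omega_i$ take the values $1,-2,1$ on the cells $3i-2,3i-1,3i$, and $0$ elsewhere. In $L^2[0,1]$, the $\omega_i$ are orthogonal to each other and to $F_0$, and $\int\omega_i^2=3/m$. For $\xi\in[-1,1]^{2M}$, put

$$F_\xi=F_0+\frac1{3(m+1)}\sum_i\xi_i\omega_i.$$

At each cell boundary, $F_0$ drops by $1/(m+1)$, and the added term changes by at most this amount. So $F_\xi$ is the tail function of a finitely supported distribution on $[0,1]$. It is realized by a state with finitely many blocking successors. By orthogonality,

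$$\int_0^1F_\xi F_\zeta=\tfrac12+\eta\langle\xi,\zeta\rangle,\qquad\text{where }\eta=\frac1{3m(m+1)^2}.$$

For $u\in\{0,1\}^M$, let $y_u$ have $A(y_u)=1$ and realize the vector $(u,1,\dots,1)$. For $w\in\{0,1\}^M$ and $0\le j<M$, let $z_{w,j}$ have $A(z_{w,j})=0$ and realize the vector consisting of $w$, then $j$ entries $-1$, then zeros. Since $\eta M\le1/2$, we obtain

$$K_{w,j}(u)=\eta\,(u\cdot w-j)^+.$$

For integers $0\le t\le M$, piecewise linear interpolation gives

$$(-1)^t=1-2t+4\sum_{j=1}^{M-1}(-1)^{j+1}(t-j)^+.$$

So Lemma 7.2 applies with $\Gamma=4M/\eta=O(M^4)$. For small $\epsilon$, we can choose $M=\Omega(\epsilon^{-1/4})$ with $\epsilon\le1/(16\Gamma)$. Every $\epsilon$-approximant then has at least $2^{M-1}=2^{\Omega(\epsilon^{-1/4})}$ distinct subconcepts. ∎
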